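# All profiles of the imaginary part, and instability of blowup, for the complex semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider complex solutions of $u_t=\Delta u+u^p$ on $\mathbb R^n$ that blow up with the standard profile, for all $n\ge1$ and all real $p>1$. Unless the solution is real, its imaginary part is described by a nonzero homogeneous polynomial of degree at least two, uniformly in a space-time neighbourhood of the singularity. Every such polynomial occurs. We also prove the instability conjectured by Duong: this type of blowup has real codimension $n+1$.

## 1. Introduction

Let $n\ge1$, $p>1$ and $\beta=p/(p-1)$. We study the Cauchy problem in $L^\infty(\mathbb R^n;\mathbb C)$ for
$$u_t=\Delta u+F(u).\tag{1}$$
For integer $p$, $F(u)=u^p$. Otherwise the principal branch is discontinuous on the negative axis, and we take $F(u)=\chi(\arg u)u^p$. Here $\chi$ is any smooth, real, even function equal to $1$ on $[-\pi/2,\pi/2]$ and to $0$ near $\pm\pi$. Thus solutions with $\operatorname{Re}u>0$ solve the unmodified equation. In all cases $F$ is $C^1$ on $\mathbb R^2$, is positively homogeneous of degree $p$, and commutes with conjugation.

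Given a blowup point and time $(x_0,T)$, we translate them to $(0,0)$, so that $-T\le t<0$. Put
$$\tau=-t,\quad s=-\ln\tau,\quad y=\frac x{\sqrt\tau},\quad z=\frac y{\sqrt s},\quad f_0(z)=\Big(p-1+\frac{(p-1)^2}{4p}|z|^2\Big)^{-\frac1{p-1}}.$$
We say that $u$ has the **standard profile** if
$$\big\|\tau^{\frac1{p-1}}u-f_0(z)\big\|_{L^\infty(\mathbb R^n)}\to0\qquad(\tau\to0).\tag{2}$$

### Previous results

Real solutions satisfying (2) were constructed by Bricmont–Kupiainen [BK] and Merle–Zaag [MZ]; the latter proved stability under real perturbations. Nouaili–Zaag [NoZ] constructed non-real ones for $p=2$.

Duong [D1] constructed, for integer $p\ge2$ and $0<p_1<1$, a solution satisfying (2) with rate $s^{-1/2}$ and
$$\big\|\tau^{\frac1{p-1}}s\operatorname{Im}u-|z|^2f_0(z)^p\big\|_{L^\infty}\le Cs^{-p_1/2},\tag{3}$$
and found its final profile. In [D2] he extended this to all $p>1$, with $p_1<\min(\frac{p-1}4,\frac12)$. Both papers treat the profile $|z|^2f_0^p$ and its multiples, and both conjecture that this behaviour is unstable.

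For $n=1$ and $p=2$, Harada [H1] classified the type I behaviours whose rescaled imaginary part tends to zero, including flat ones not considered here. Nonsimultaneous blowup for the quadratic equation is studied in [H2].

For real solutions with subcritical $p$, Fermanian Kammerer–Zaag [FZ] and Nguyen–Zaag [NgZ] identified and realized the quadratic term in the difference of two solutions with the standard profile. Uniform space-time profiles of real radial solutions appear in [S, CS].

### New results

Set
$$r^2=\tau+|x|^2,\qquad \ell=-\ln r^2,\qquad \mathcal U=\Big((p-1)\tau+\frac{(p-1)^2|x|^2}{4p\,\ell}\Big)^{-\frac1{p-1}}.$$
For a polynomial $P$, let $\widetilde P(x,t)=\sum_j t^j\Delta^jP(x)/j!$ be its caloric extension.

**Theorem 1 (classification).** *Let $u$ satisfy (1) and (2). Then $u$ is bounded outside every neighbourhood of $(0,0)$, and as $r\to0$,*
$$u=\mathcal U\Big(1+O\Big(\frac{\ln\ell}\ell\Big)\Big).\tag{4}$$
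*Either $u$ is real, or there are a unique $m\ge2$ and a unique real homogeneous polynomial $P\neq0$ of degree $m$ such that*
$$\operatorname{Im}u=\frac{\mathcal U^p}{\ell^m}\Big(\widetilde P(x,t)+O\Big(r^m\frac{\ln\ell}\ell\Big)\Big).\tag{5}$$
*More generally, the difference of any two distinct solutions satisfying (2) has the expansion (5), with a complex $P\ne0$.*

**Theorem 2 (every profile occurs).** *Let $P\neq0$ be any real homogeneous polynomial of degree $m\ge2$. For all small $T>0$ there is a solution on $[-T,0)$ with $\inf\operatorname{Re}u>0$ that satisfies (2), (4) and (5).*

**Theorem 3 (instability and codimension).** *Let $\mathcal G\subset L^\infty(\mathbb R^n;\mathbb C)$ be the set of data whose solution has the standard profile at some $(x_0,T)$.*

1. *Every point of $\mathcal G$ lies on a $C^1$ submanifold of real codimension $n+1$ contained in $\mathcal G$.*
2. *$\mathcal G$ is a countable union of sets, each of which is contained in such a submanifold near each of its points.*

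*In particular $\mathcal G$ is meagre and has empty interior.*

**Corollary.** *In Theorem 1 the following hold.*

(a) *The norm in (2) is $O(\ln s/s)$. If $m=2$, then*
$$\big\|\tau^{\frac1{p-1}}s\operatorname{Im}u-P(z)f_0(z)^p\big\|_{L^\infty}\le C\frac{\ln s}s.$$

(b) *$u(t)$ converges locally uniformly on $\mathbb R^n\setminus\{0\}$ to a $C^2$ function, for which (4) and (5) hold with $t=0$ and $\ell=2|\ln|x||$.*

(c) *If $u$ is not real, $\operatorname{Im}u$ is bounded if and only if $m\ge 2p/(p-1)$.*

The single choice $P=|x|^2$ gives the main theorems of [D1, D2], with both error rates improved to $\ln s/s$. Theorem 3 proves the conjecture made there, for every solution satisfying (2).

The proofs use the original variables. After division by an approximate solution raised to the power $p$, the linearized equation is a small perturbation of the heat equation at each parabolic scale. We then subtract Taylor polynomials, in the spirit of Bers [B]. Contractions replace the usual topological argument.

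## 2. The approximate solution

Write $\mathcal H=\partial_t-\Delta$. Fix a small $r_1>0$ and a smooth function $\varrho$ with $0\le\varrho'\le1$, $\varrho(\sigma)=\sigma$ for $\sigma\le r_1$, and $\varrho$ constant for $\sigma\ge2r_1$. From now on, for $0<\tau\le r_1^2$,
$$r^2=\tau+\varrho(|x|)^2,\qquad \ell=-\ln r^2.$$
This changes nothing near the origin. Take $r_1$ so small that $\ell\ge n+3$. Put
$$h=\varrho(|x|)^2-2n\tau,\quad V=\tau+\frac h{4\beta\ell},\quad U=((p-1)V)^{-\frac1{p-1}},\quad \mu=\frac{r^2}{\ell V}.$$
Then $\inf U>0$, $U=\mathcal U(1+O(1/\ell))$ near the origin, and
$$V\asymp\tau+r^2/\ell,\qquad V\le r^2,\qquad \mu\le C,\qquad|\nabla V|\le Cr/\ell.\tag{6}$$
At $x=0$ we have $r^2=\tau\asymp V$, $\ell=s$ and $\mu\asymp1/s$. For large $s$,
$$\begin{aligned}|y|\le s^p:&\quad \ell=s+O(\ln s),\quad V=\tau\Big(1+\frac{|z|^2}{4\beta}\Big)\Big(1+O\Big(\frac{\ln s}s\Big)\Big);\\ |y|\ge s^p:&\quad \tau/V+(1+|z|^2)^{-1}\le Cs^{1-2p}.\end{aligned}\tag{7}$$

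Substitute $u=U+U^p\phi$. Since $pU^{p-1}=\beta/V$, equation (1) becomes
$$\mathcal H\phi=b\cdot\nabla\phi+R+\mathcal F(\phi),\qquad\mathcal F(\phi)=c\phi+N(\phi),\tag{8}$$
where
$$b=-2\beta\frac{\nabla V}V,\qquad R=1+\mathcal HV+\beta\frac{|\nabla V|^2}V,\qquad c=\beta\frac RV+\beta\frac{|\nabla V|^2}{V^2},$$
$$N(\phi)=N_0\Big(\frac\phi{(p-1)V}\Big),\qquad N_0(\xi)=F(1+\xi)-1-p\xi.$$
We have $|DN_0(\xi)|\le C|\xi|$ on bounded sets. Hence, for $|\phi_1|,|\phi_2|\le MV$,
$$|N(\phi_1)-N(\phi_2)|\le C_MV^{-2}(|\phi_1|+|\phi_2|)\,|\phi_1-\phi_2|.\tag{9}$$

**Weights.** A *weight* is a positive continuous function $\omega$ on $[3,\infty)$ such that, for some $A$,
$$\omega(\sigma)\le A(1+|\sigma-\sigma'|)^Ae^{|\sigma-\sigma'|/4}\omega(\sigma').$$
Constants below depend on weights only through $A$. Positive linear combinations do not increase $A$, so all estimates are uniform in $\gamma>0$ for families $\omega+\gamma\hat\omega$.

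Call $W(x,t)>0$ *temperate* if $W(x',t)\le C(1+|x-x'|/\sqrt\tau)^CW(x,t)$ for all $x,x',t$. Since $r\ge\sqrt\tau$ is 1-Lipschitz in $x$, the functions $r$, $\omega(\ell)$, $V$, $\mu$ and $\langle y\rangle$ are temperate. So are their sums, products and real powers. If $|G|\le W$ with $W$ temperate, the Gaussian kernel gives
$$|\nabla^je^{d\Delta}G(\cdot,t)|(x)\le C_jd^{-j/2}W(x,t)\qquad(0<d\le\tau).\tag{10}$$

Let $J_jG(t)$ be the homogeneous term of degree $j$ in the Taylor expansion of $e^{\tau\Delta}G(\cdot,t)$ at $x=0$. We norm homogeneous polynomials by their maximum on the unit sphere. Then
$$|J_jG(t)|\le C\tau^{-j/2}W(0,t),\qquad \frac d{ds}J_j\phi=\tau J_j\mathcal H\phi.\tag{11}$$

**Lemma 1.** *We have*
$$|b|\le\frac{Cr}{\ell V},\qquad |R|\le\frac{Cr^2}{\ell^2V},\qquad|c|\le\frac{C\mu}{\ell V},\tag{12}$$
$$\tau b=-\frac xs+O(\sqrt\tau\,s^{-2}\langle y\rangle^C),\qquad \tau J_2R=O(s^{-3}).\tag{13}$$

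*Proof.* The function $h$ is caloric for $|x|\le r_1$. Hence $1+\mathcal HV=\frac1{4\beta}\mathcal H(h/\ell)=O(\ell^{-2})$, and (12) follows from (6).

For $|y|\le s$ and large $s$ we have $\ell=s-\ln(1+|y|^2)$. With $\partial_s$ taken at fixed $y$, this gives
$$\frac{\nabla V}{\sqrt\tau}=\frac y{2\beta s}+O\Big(\frac{\langle y\rangle^C}{s^2}\Big),\qquad\frac\tau V=1+O\Big(\frac{\langle y\rangle^C}s\Big),$$
$$\partial_s\frac h{\tau\ell}=-\frac{|y|^2-2n}{s^2}+O\Big(\frac{\langle y\rangle^C}{s^3}\Big).$$
For $|y|\ge s$ these hold trivially with a larger $C$. The expansion of $b$ follows.

The coefficients of $J_2(\tau\psi(y))$ are Gaussian moments of $\psi$ that do not depend on $\tau$, and $J_2(|x|^2-2n\tau)=|x|^2$. Therefore
$$\tau J_2R=\frac1{4\beta}\frac d{ds}J_2\frac h\ell+J_2\frac{\beta\tau|\nabla V|^2}V=-\frac{|x|^2}{4\beta s^2}+\frac{|x|^2}{4\beta s^2}+O(s^{-3}).\qquad\square$$

## 3. Linear theory

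Fix $m\ge2$. We work on $Q=\mathbb R^n\times[-\tau_0,0)$, where $\tau_0=e^{-L}\le r_1^2/2$. Constants in this section do not depend on $\tau_0$. Solutions are understood in the Duhamel sense, with $\phi$ and $\nabla\phi$ continuous and bounded on compact time intervals. Put
$$[\phi]=|\phi|+\sqrt V|\nabla\phi|,\qquad\|\phi\|_\omega=\sup_Q\frac{[\phi]}{r^m\omega(\ell)},\qquad a(s)=J_m\phi(-e^{-s}).$$
For initial data $g\in C_b^1$, $\|g\|_\omega$ denotes the same supremum at $t=-\tau_0$. Define
$$\lambda=\ln\Big(1+\sqrt{\min(r^2,\tau_0)/V}\Big)\le C\ln\ell,\qquad\varepsilon=L^{-1/2}+\sup_Q\lambda\ell^{-1/2}.$$
Where $\ell\le L/2$ we have $\lambda^2\le\tau_0/V\le CL\tau_0^{1/2}$. Hence $\varepsilon\to0$ as $\tau_0\to0$.

**Lemma 2.** *Let $\omega_0,\dots,\omega_3$ be weights, with $\omega_2=0$ allowed, and let $D=r^2\omega_3(\ell)$. Suppose that $\mathcal H\phi=G$, that $J_j\phi(t)\to0$ as $t\to0$ for $j<m$, that $[\phi]\le r^m\omega_0(\ell)$ at $t=-\tau_0$, and that*
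$$|G|\le r^m\Big(\frac{\omega_1(\ell)}V+\omega_2(\ell)\frac D{(V+D)^2}\Big).$$
*Then, with $\omega_1,\omega_2$ evaluated at $\ell$,*
$$\begin{aligned}{}[\phi]&\le Cr^m\big(\omega_0(\ell)+\lambda\omega_1+\omega_2\big)&&(\ell\le L+1),\\ [\phi-\tilde a]&\le Cr^m\big(e^{-(\ell-L)/2}\omega_0(L)+\lambda\omega_1+\omega_2\big)&&(\ell>L+1).\end{aligned}$$
*Here $\tilde a$ is the caloric extension of $a(\ell-1)$, whose coefficients are frozen when taking the gradient.*

*Proof.* Fix $(x,t)$ and let $\tau_1=\min(er^2,\tau_0)$. Let $w$ be the free heat evolution of $\phi(\cdot,-\tau_1)$.

For $\tau\le\tau'\le\tau_1$ we have $r(x,-\tau')\asymp r$ and $V(x,-\tau')\asymp V+\tau'-\tau$. Moreover,
$$\int_0^{\tau_1}\frac{1+\sqrt{V/\sigma}}{V+\sigma}\,d\sigma\le C\lambda,\qquad\int_0^\infty\frac{(1+\sqrt{V/\sigma})D}{(V+D+\sigma)^2}\,d\sigma\le C.$$
Duhamel's formula and (10) therefore give $[\phi-w]\le Cr^m(\lambda\omega_1+\omega_2)$.

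If $\ell\le L+1$, then $\tau_1=\tau_0$. Applying (10) to the initial datum and its gradient gives $[w]\le Cr^m\omega_0(\ell)$.

Now let $\ell>L+1$. Then $\lambda\ge\ln2$ and $|x|\le r$. Put $\bar\omega=\omega_1+\omega_2$, so that $|G|\le r^m\bar\omega(\ell)/V$. The parabolic Taylor polynomial of $w$ of degree $m$ at $(0,0)$ is the caloric extension of $\sum_{j\le m}J_j\phi(-\tau_1)$. Its top term is $\tilde a$. For $j<m$, (11) gives, with $s'=-\ln\tau'$,
$$|J_j\phi(-\tau_1)|\le C\int_0^{\tau_1}\tau'^{\frac{m-j}2-1}\bar\omega(s')\,d\tau'\le Cr^{m-j}\bar\omega(\ell).$$

To bound the Taylor remainder, write $w$ as the free evolution of $\phi(-\tau_0)$ plus the integral of the free evolutions of $G(-\tau')$ over $\tau_1\le\tau'\le\tau_0$. On $B_r\times[-r^2,0]$, the elapsed time for such a term lies between $(1-1/e)\tau'$ and $\tau'$. By (10) and Taylor's formula, the remainder and $r$ times its gradient are at most
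$$Cr^{m+1}\Big(\tau_0^{-1/2}\omega_0(L)+\int_{\tau_1}^{\tau_0}\tau'^{-3/2}\bar\omega(s')\,d\tau'\Big)\le Cr^m\big(e^{-(\ell-L)/2}\omega_0(L)+\bar\omega(\ell)\big).\qquad\square$$

We now consider
$$\mathcal H\phi=b\cdot\nabla\phi+f.\tag{14}$$
By (6) and (12),
$$|b\cdot\nabla\phi|\le\frac{Cr}{\ell V^{3/2}}[\phi]\le\frac{C}{\ell^{1/2}V}[\phi].\tag{15}$$

**Lemma 3.** *If (14) holds with $[\phi]\le r^m\omega(\ell)$ and $|f|\le r^m\omega_1(\ell)/V$, then*
$$\Big|a'+\frac msa-\tau J_mf\Big|\le\frac Cs\Big(\frac{\omega(s)}s+\omega_1(s)+e^{-(s-L)/2}\omega(s)\Big).$$

*Proof.* By (11) and (13),
$$a'=\tau J_mf-s^{-1}J_m(x\cdot\nabla\phi)+O(\omega(s)/s^2).$$
The identity $e^{\tau\Delta}(x\cdot\nabla)=(x\cdot\nabla+2\tau\Delta)e^{\tau\Delta}$ gives
$$J_m(x\cdot\nabla\phi)=ma+2\tau\Delta J_{m+2}\phi.$$
Integrate (11) for $j=m+2$ from the initial time, using the first bound in (15):
$$\tau|J_{m+2}\phi|\le C\frac\tau{\tau_0}\omega(L)+C\tau\int_\tau^{\tau_0}\Big(\frac{\omega(s')}{s'}+\omega_1(s')\Big)\frac{d\tau'}{\tau'^2}.$$
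By the definition of a weight, this is at most $C$ times the parenthesis in the statement. $\square$

For continuous $f$, let $\|f\|'_\omega$ be the least $B$ such that
$$|f|\le B\frac{r^m\omega(\ell)}{\ell^{1/2}V},\qquad|\tau J_mf|\le B\frac{\omega(s)}{s^{3/2}}.$$
If $|\phi_1|,|\phi_2|\le Mr^2\ell^{-3/2}$, then (9) and (12) give $|\mathcal F(\phi_1)-\mathcal F(\phi_2)|\le C_M\mu\ell^{-1/2}V^{-1}|\phi_1-\phi_2|$. Since $\mu(0,t)\asymp1/s$, (11) yields, for every $m$ and $\omega$,
$$\|\mathcal F(\phi_1)-\mathcal F(\phi_2)\|'_\omega\le C_M\|\phi_1-\phi_2\|_\omega.\tag{16}$$

**Lemma 4.** *Let $\phi$ solve (14) with $\|\phi\|_\omega+\|f\|'_\omega<\infty$. Assume that either*

(i) *$\sigma^m\omega(\sigma)$ is nondecreasing, or*

(ii) *$\sigma^m\omega(\sigma)$ is nonincreasing and $s^ma(s)\to0$.*

*Then, for small $\tau_0$,*
$$\|\phi\|_\omega\le C\|\phi(-\tau_0)\|_\omega+C\varepsilon\|f\|'_\omega.$$
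*If $\omega=\sigma^{-m}$, the limit $\Pi\phi=\lim_{s\to\infty}s^ma(s)$ exists, and*
$$|\Pi\phi-L^ma(L)|\le C\varepsilon(\|\phi\|_\omega+\|f\|'_\omega).\tag{17}$$

*Proof.* Let $B=\|\phi\|_\omega+\|f\|'_\omega$. Lemma 3 gives
$$|(s^ma)'|\le CBs^m\omega(s)\big(s^{-3/2}+s^{-1}e^{-(s-L)/2}\big).$$
The last factor has integral $O(L^{-1/2})$ over $(L,\infty)$, which proves (17). Integrating from $L$ in case (i), or from infinity in case (ii), we get
$$|a(s)|\le C\omega(s)\big(\|\phi(-\tau_0)\|_\omega+\varepsilon B\big).$$
By (11), $J_j\phi\to0$ for $j<m$. By (15), Lemma 2 applies with $\omega_1=CB\sigma^{-1/2}\omega$ and $\omega_2=0$. It gives $\|\phi\|_\omega\le C\|\phi(-\tau_0)\|_\omega+C\varepsilon B$. Absorb $C\varepsilon\|\phi\|_\omega$ into the left side. $\square$

Fix a real Schwartz function $\theta$ with compactly supported Fourier transform and $\theta=1+O(|x|^{m+1})$. For example, take $1-(1-\theta_0)^{m+1}$, where $\theta_0$ is real, $\hat\theta_0\in C_c^\infty$ and $\theta_0(0)=1$. For a polynomial $K=\sum_{j\le m}K_j$, split into homogeneous parts, put $EK=e^{t\Delta}(\theta K)$. This is defined for negative $t$ too. It is caloric and Schwartz in $x$, and
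$$J_jEK=K_j\quad(j\le m),\qquad[EK_j]\le C|K_j|r^j.$$
Let $\omega_*(\sigma)=e^{\sigma/4}$, so that $r^m\omega_*(\ell)=r^{m-1/2}$.

**Lemma 5.** *Let $\tau_0$ be small, $g\in C^1_b$ and $\|f\|'_{\omega_*}<\infty$. There is a unique solution $\phi=\mathcal S(g,f)$ of (14) such that $\|\phi\|_{\omega_*}<\infty$ and $\phi(-\tau_0)=g-EK(-\tau_0)$ for some polynomial $K$ of degree less than $m$. Both $\phi$ and $K$ are bounded linear functions of $(g,f)$. For $\omega=\sigma^{-k}$ with $0\le k\le m$,*
$$\|\mathcal S(g,f)\|_\omega\le C\|g\|_\omega+C\varepsilon\|f\|'_\omega.\tag{18}$$

*Proof.* Suppose $|G|\le Br^m\omega(\ell)\ell^{-1/2}/V$ for some weight $\omega$. Define
$$\mathcal S_0(g,G)=e^{(t+\tau_0)\Delta}g+\int_{-\tau_0}^te^{(t-t')\Delta}G(t')\,dt'-EK,$$
$$K=\sum_{j<m}\Big(J_jg(-\tau_0)+\int_{-\tau_0}^0J_jG\,dt\Big).$$
This is the only choice of $K$ for which $J_j\mathcal S_0(g,G)\to0$ for all $j<m$. By (11),
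$$|K_j|\le C\tau_0^{(m-j)/2}\omega(L)(\|g\|_\omega+\varepsilon B).$$
Since $r^2\ge\tau_0$ at the initial time, it follows that
$$\|EK(-\tau_0)\|_\omega\le C(\|g\|_\omega+\varepsilon B).\tag{19}$$

For $\omega=\omega_*$, integration of $|a'|\le CBs^{-1/2}\omega_*(s)$ gives $|a(s)|\le C\omega_*(s)(\|g\|_{\omega_*}+\varepsilon B)$. Lemma 2 then gives
$$\|\mathcal S_0(g,G)\|_{\omega_*}\le C(\|g\|_{\omega_*}+\varepsilon B).$$
By (15), $\phi\mapsto\mathcal S_0(g,b\cdot\nabla\phi+f)$ is a contraction in this norm. This proves existence, uniqueness and bounded linear dependence.

For (18), apply Lemma 4(i) and (19) with the weight $\sigma^{-k}+\gamma\omega_*$, in which $\phi$ has finite norm. Absorb the term $C\varepsilon\|\phi\|$ and let $\gamma\to0$. $\square$

## 4. Proof of Theorem 1

Let $u=U+U^p\phi$ satisfy (2), and fix a small $\tau_0<T/2$. Constants may now depend on $u$ and $\tau_0$.

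### Step 1: a rough estimate

We show that
$$[\phi]\le CV\ \text{ on }Q,\qquad[\phi]=o(V)\ \text{ as }r\to0.\tag{20}$$
This is the standard ODE comparison, used also in [D1].

We need the following form of the Giga–Kohn criterion [GK]. *There is $\delta>0$ such that a solution of (1) with $|v|\le\delta\tau^{-1/(p-1)}$ on $B_1\times[-1,0)$ satisfies $|v|\le C$ on $B_{1/2}\times[-1,0)$, with $C$ independent of $v$.* To prove it, note that for a spatial cutoff $\zeta$,
$$\mathcal H(\zeta v)=\zeta\mathcal Hv+v\Delta\zeta-2\operatorname{div}(v\nabla\zeta).\tag{21}$$
Here $|\mathcal Hv|\le\delta'|v|/\tau$ with $\delta'=C\delta^{p-1}$. Duhamel's formula and Gronwall's lemma improve a bound $C\tau^{-\gamma}$ to $C\tau^{-\max(\gamma-1/3,\,2\delta')}$ on a smaller ball. After finitely many steps the exponent is $2\delta'$. If $2\delta'p<1/2$, one more use of (21) gives boundedness.

By (2), the rescaled criterion bounds $u$ outside every neighbourhood of $(0,0)$.

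Choose $k$ such that $f_0(z)\le\delta/2$ for $|z|\ge k/2$. In the region $|z|\le k$, (2) and (7) give $u/U\to1$. For small $x_1\ne0$, define $\tau_1=e^{-s_1}$ by $|x_1|^2=k^2\tau_1s_1$, and put
$$v(X,\vartheta)=\tau_1^{\frac1{p-1}}u(x_1+\sqrt{\tau_1}X,\tau_1\vartheta),\qquad-1\le\vartheta<0.$$
On $|X|\le s_1^{1/4}$ the criterion bounds $v$ uniformly. On the same ball, (2) gives $v(X,-1)=Y(-1)+o(1)$ as $x_1\to0$, where
$$Y(\vartheta)=\Big((p-1)\Big(|\vartheta|+\frac{k^2}{4\beta}\Big)\Big)^{-\frac1{p-1}}$$
solves $Y'=Y^p$. Apply (21) to $v-Y$ with a cutoff at scale $s_1^{1/4}$. Gronwall's lemma gives $v(0,\vartheta)=Y(\vartheta)+o(1)$, uniformly in $\vartheta$. Since $\ell\sim s_1$ at these points, $u/U\to1$ as $r\to0$ in the region $|z|\ge k$ too.

Thus $|\phi|\le CV$ and $\phi=o(V)$. In (8), $\sqrt V|b|\le C$, and $R+\mathcal F(\phi)$ is bounded and tends to zero as $r\to0$. The interior gradient estimate on backward cylinders of radius a small multiple of $\sqrt V$ gives (20).

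### Step 2: proof of (4)

Take $m=2$. Let $\omega$ be a weight with $B=\|\phi\|_\omega<\infty$, and let $\eta>0$. In this step $C$ is independent of $\eta$ and $B$, while $C_\eta$ and $\ell_\eta$ are independent of $B$.

For large $\ell$ we have $|\phi|\le\eta\min(V,D)$, where $D=Br^2\omega(\ell)/\eta$. Hence, on all of $Q$,
$$|N(\phi)|\le C\eta Br^2\omega(\ell)\frac D{(V+D)^2}+C_\eta\frac{r^2}{\ell^2V}.$$
The other terms on the right of (8) are at most $Cr^2(B\omega\ell^{-1/2}+\ell^{-2})/V$. Lemma 2, with a constant $\omega_0$, gives
$$[\phi-\tilde a]\le r^2\big(C\eta B\omega(\ell)+C_\eta\ell^{-2}\ln\ell\big)\qquad(\ell\ge\ell_\eta).\tag{22}$$

*First take $\omega=\sigma^{-1}+\gamma$.* Then $B<\infty$ by (20). In (22), let $\tau\to0$ with $r$ and $x/|x|$ fixed. Since $|\phi|\le\eta V$ and $V\to r^2/(4\beta\ell)$, we get $|a(\ell-1)|\le C\eta(B+1)\omega(\ell)$ after increasing $\ell_\eta$. Therefore
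$$[\phi]\le C\eta(B+1)r^2\omega(\ell)\qquad(\ell\ge\ell_\eta).\tag{23}$$
Together with (20), this gives $B\le C\eta(B+1)+C_\eta$. Fixing one small $\eta$ bounds $B$ uniformly in $\gamma$. Now let $\gamma\to0$ in (23), with $\eta$ arbitrary. We obtain $[\phi]=o(r^2/\ell)$.

*Next take $\omega=\sigma^{-3/2}+\gamma\sigma^{-1}$.* Again $B<\infty$. Since now $\phi/V=o(\mu)$,
$$|\mathcal F(\phi)|\le r^2\big(\eta B\mu\,\omega(\ell)+C_\eta\ell^{-3}\big)/V.$$
Lemma 3 and (11)–(13) give
$$|(s^2a)'|\le C\eta Bs\,\omega(s)+C_\eta/s\qquad(s\ge\ell_\eta).$$
Hence $|a|\le C\eta B\omega+C_\eta s^{-2}\ln s$. With (22) this gives $B\le C\eta B+C_\eta$. Fixing a small $\eta$ and letting $\gamma\to0$, we obtain $[\phi]\le Cr^2\ell^{-3/2}$.

It follows that $|\mathcal F(\phi)|\le C\mu r^2\ell^{-2}/V$ and $|\mathcal H\phi|\le Cr^2\ell^{-2}/V$. Lemma 3 now gives $|(s^2a)'|\le C/s$, and Lemma 2 gives
$$[\phi]\le Cr^2\ell^{-2}\ln\ell.\tag{24}$$
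Since $u/U-1=\phi/((p-1)V)$, this proves (4).

### Step 3: the difference of two solutions

Let $\hat u=U+U^p\hat\phi$ also satisfy (2), and put $\psi=\phi-\hat\phi$. Then $\psi$ solves (14) with $f=\mathcal F(\phi)-\mathcal F(\hat\phi)$. By (9), (12) and (24),
$$|f|\le C\frac{\ln\ell}\ell\,\frac\mu V|\psi|.\tag{25}$$

Suppose that $[\psi]=O(r^{m-1/2})$. This holds for $m=2$. Decrease $\tau_0$, depending on $m$, so that by (16) the source term in Lemma 4 can be absorbed. Apply Lemma 4(i) with the weight $\sigma^{-m}+\gamma\omega_*$, and let $\gamma\to0$. This gives
$$[\psi]\le Cr^m\ell^{-m}.$$
For $a=J_m\psi$, Lemma 3, (11) and (25) give $|(s^ma)'|\le Cs^{-2}\ln s$. Thus
$$a(s)=s^{-m}\big(P+O(\ln s/s)\big),\qquad P=\Pi\psi.\tag{26}$$

Suppose $|b\cdot\nabla\psi|\le r^m\omega_1(\ell)/V$. By (25), Lemma 2 applies with $D=r^2/\ell$ and $\omega_2=C\sigma^{-m-1}\ln\sigma$. For large $\ell$ it gives
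$$[\psi-\tilde a]\le Cr^m\big(\omega_1(\ell)+\ell^{-m-1}\big)\ln\ell.\tag{27}$$
Since $r\le C\sqrt{\ell V}$, it follows that
$$r|\nabla\psi|\le Cr^m\big(\ell^{-m}+\omega_1(\ell)\ell^{1/2}\ln\ell\big).$$
By (12), we may therefore replace $\omega_1$ by $C(\sigma^{-m-1}+\omega_1\sigma^{-1/2}\ln\sigma)$. By (15) we can start from $\omega_1=C\sigma^{-m-1/2}$. Two replacements give $\omega_1=C\sigma^{-m-1}$. Now (26) and (27) yield
$$\psi=\ell^{-m}\big(\widetilde P+O(r^m\ln\ell/\ell)\big).\tag{28}$$

If $P\ne0$, this is the required expansion of $u-\hat u=U^p\psi$, and it determines $m$ and $P$.

If $P=0$, apply Lemma 4(ii) with the weight $\sigma^{-m}(e^{-\sigma/4}+\gamma)$ and let $\gamma\to0$. We get $[\psi]=O(r^{m+1/2})$, so the argument restarts with $m+1$.

### Step 4: vanishing of infinite order

It remains to show that $u=\hat u$ if $\psi=O(r^m)$ for every $m$. We use a Dirichlet quotient, as in [BT].

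Put $Z(y,s)=(u-\hat u)(x,t)$ and work in $L^2(e^{-|y|^2/4}dy)$. Since $r\le\sqrt\tau\langle y\rangle$, the norm $\|Z(s)\|$ decays faster than every exponential. By (7) and (24), for large $s$,
$$Z_s=-\mathcal AZ+G,\qquad|G|\le C\frac{\ln s}s|Z|,$$
where
$$\mathcal A=-\Delta+\tfrac12y\cdot\nabla-\Theta,\qquad\Theta=\frac\beta{1+|y|^2/(4\beta s)}.$$
The operator $\mathcal A$ is self-adjoint, and $\Theta_s\ge0$. As long as $Z\ne0$, the quotient $\mathcal N=\langle\mathcal AZ,Z\rangle/\|Z\|^2$ satisfies
$$\mathcal N'\|Z\|^2=-\langle\Theta_sZ,Z\rangle-2\|(\mathcal A-\mathcal N)Z\|^2+2\operatorname{Re}\langle(\mathcal A-\mathcal N)Z,G\rangle\le\tfrac12\|G\|^2.$$
Since $(\ln s/s)^2$ is integrable, $\mathcal N$ is bounded above, and so $(\ln\|Z\|)'\ge-C$. If $Z$ were nonzero at one large time, we would get $\|Z(s)\|\ge c_1e^{-Cs}$ thereafter, with $c_1>0$. This is a contradiction, so $Z=0$ for large $s$. The same computation with $\Theta=0$, on bounded $s$-intervals, gives $Z=0$ at all earlier times.

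Finally take $\hat u=\bar u$. Then $\psi=2iU^{-p}\operatorname{Im}u$, so the polynomial in (28) is purely imaginary. This proves Theorem 1. $\square$

**Proof of the Corollary.** For $|y|\le s^p$, part (a) follows from (4), (5) and (7), because $(1+|z|^2)f_0^p\le Cf_0$. For $|y|\ge s^p$, (7) and $|u|\le CU$ show that $\tau^{1/(p-1)}|u|$ and $f_0$ are $O(s^{-2})$, which suffices.

Part (b) follows from local boundedness, parabolic regularity, and the uniformity of (4) and (5).

For (c), (5) gives $|\operatorname{Im}u|\le Cr^{m-2\beta}\ell^{\beta-m}$. At $t=0$ this order is attained along any ray on which $P\neq0$. The bound stays finite as $r\to0$ exactly when $m\ge2\beta$. $\square$

## 5. Proof of Theorem 2

Let $\|\cdot\|_X$ denote the norm $\|\cdot\|_\omega$ for $m=2$ and $\omega=\sigma^{-3/2}$, and let $X$ be the corresponding Banach space. If $\phi\in X$ solves (8), then $u=U(1+O(\ell^{-1/2}))$, so (2) holds by (7).

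**Lemma 6.** *For each $M\ge1$ there is $\tau_M>0$ with the following property. For $\tau_0\le\tau_M$ there are real $C^1$ maps*
$$g\mapsto\phi_g\in X,\qquad g\mapsto\Lambda(g)\in\{\text{complex polynomials of degree}\le1\},$$
*defined on $\{g\in C_b^1:\|g\|_X<M\}$, such that:*

1. *$\phi_g$ solves (8) with initial datum $g-E\Lambda(g)(-\tau_0)$, and $\|\phi_g\|_X\le C\|g\|_X+C_M\varepsilon$.*
2. *If $\phi$ solves (8) with $\|\phi\|_X<M$, and $g=\phi(-\tau_0)$, then $\phi=\phi_g$ and $\Lambda(g)=0$.*
3. *$D\Lambda(g)\big(EK(-\tau_0)\big)=K$ whenever $\deg K\le1$.*

*Proof.* Lemma 1 gives $\|R\|'_\omega\le C$. Let $C_0$ be the constant in (18). By (16) and (18), for small $\tau_0$ the map
$$\phi\mapsto\mathcal S(g,R+\mathcal F(\phi))$$
is a contraction of the ball of radius $(C_0+1)M$ into its interior. Let $\phi_g$ be its fixed point, and let $\Lambda(g)$ be the polynomial from Lemma 5. Properties 1 and 2 follow from (18) and uniqueness. Adding $EK(-\tau_0)$ to $g$ leaves $\phi_g$ unchanged and adds $K$ to $\Lambda(g)$, which gives property 3.

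For the $C^1$ dependence it suffices that $N$ be $C^1$ from $X$ to the space with norm $\|\cdot\|'_\omega$. Put $\xi_i=\phi_i/((p-1)V)$. As in (16), it is enough to show that, on bounded subsets of $X$,
$$|DN_0(\xi_1)-DN_0(\xi_2)|\le o(1)\,\mu\ell^{-1/2}\qquad\text{as }\|\phi_1-\phi_2\|_X\to0.$$
We have $|\xi_i|\le C\mu\ell^{-1/2}$ and $|\xi_1-\xi_2|\le C\mu\ell^{-1/2}\|\phi_1-\phi_2\|_X$. Where $\mu\ell^{-1/2}$ is below a small constant, the claim holds because $N_0$ is holomorphic near $0$. Elsewhere it follows from the uniform continuity of $DN_0$ on bounded sets. $\square$

Let $\phi_*$ be the solution given by Lemma 6 for $g=0$ and $M=1$. It is real, because the iteration preserves real functions, and $\|\phi_*\|_X\le C\varepsilon$. As in [FZ, NgZ], we perturb this exact solution.

Now use Section 3 with the given $m$ and $\omega=\sigma^{-m}$. For a complex homogeneous polynomial $P'$ of degree $m$, put $g_{P'}=L^{-m}EP'(-\tau_0)$. Since $\ell\le L$ at the initial time,
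$$\|g_{P'}\|_{\sigma^{-k}}\le CL^{k-m}|P'|\qquad(0\le k\le m).\tag{29}$$
For $\mathcal S(g_{P'},f)$ we have $L^ma(L)=P'$. By (17) and (18),
$$|\Pi\mathcal S(g_{P'},f)-P'|\le C\varepsilon(|P'|+\|f\|'_\omega).$$
So for small $\tau_0$, the linear equation $\Pi\mathcal S(g_{P'},f)=iP$ has a unique solution $P'$. Denote the resulting function $\mathcal S(g_{P'},f)$ by $\mathcal T(P,f)$. It is linear in $(P,f)$, and
$$|P'|+\|\mathcal T(P,f)\|_\omega\le C_1|P|+C\varepsilon\|f\|'_\omega.$$

On the ball $\|\psi\|_\omega\le C_1|P|+1$ we have $|\psi|\le C_Pr^2\ell^{-3/2}$. By (16), for small $\tau_0$ the map
$$\psi\mapsto\mathcal T\big(P,\mathcal F(\phi_*+\psi)-\mathcal F(\phi_*)\big)$$
is a contraction of this ball. Let $\psi$ be its fixed point. Then $\Pi\psi=iP$, and $\phi_*+\psi$ solves (8).

By (18) and (29) with $k=m-\frac12$,
$$[\psi]\le C_P\varepsilon\,r^m\ell^{1/2-m}\le C_P\varepsilon\, r^2\ell^{-3/2}.$$
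Hence $u=U+U^p(\phi_*+\psi)$ has the standard profile. For small $\tau_0$ it satisfies $|u/U-1|\le\frac12$, so $\inf\operatorname{Re}u>0$.

Since $\operatorname{Im}u=U^p\operatorname{Im}\psi$, expansion (28), applied to $u$ and $U+U^p\phi_*$, gives (5) with the prescribed $P$. For any $T\le\tau_0$, restrict $u$ to $[-T,0)$. $\square$

## 6. Proof of Theorem 3

Let $u_0\in\mathcal G$ have solution $u$, with blowup point and time $(x_0,T)$. By (24), there are $M$ and $\tau_0\le\min(\tau_M,T/2)$ such that $\|\phi\|_X<M$. This remains true if $\tau_0$ is decreased.

For $(v_0,x_1,T_1)$ near $(u_0,x_0,T)$, let $v$ be the solution with $v(0)=v_0$, in untranslated variables. Define
$$\Gamma(v_0,x_1,T_1)=\Lambda\Big(\frac{v(\cdot+x_1,T_1-\tau_0)-U(\cdot,-\tau_0)}{U(\cdot,-\tau_0)^p}\Big)\in\mathbb R^{2n+2}.$$
This map is $C^1$ by Lemma 6 and parabolic smoothing. It vanishes at $(u_0,x_0,T)$. Wherever it vanishes, $v$ has the standard profile at $(x_1,T_1)$. As in [MZ], we use $(x_1,T_1)$ to remove $n+1$ of the conditions.

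We compute two derivatives at the base point, in translated variables.

**The derivative in $(x_1,T_1)$ is injective.** Let $(\nu,\alpha)\in\mathbb R^n\times\mathbb R$ lie in its kernel. Put $\dot u=\nu\cdot\nabla u+\alpha u_t$ and $\dot g=(U^{-p}\dot u)(-\tau_0)$. Then $D\Lambda(g)\dot g=0$, where $g=\phi(-\tau_0)$.

The derivative $\dot\phi\in X$ of $\phi_g$ in the direction $\dot g$ therefore has initial datum $\dot g$. Both $U^p\dot\phi$ and $\dot u$ solve the linearization of (1), so they are equal. Thus $|\dot u|\le Cr^2U^p$.

On the other hand, $\phi\in X$ gives, for $|y|\le1$,
$$\nabla u=-U^p\Big(\frac x{2\beta s}+O(\sqrt\tau\,s^{-3/2})\Big).$$
At $x=0$ we get $|\alpha u_t|\le C\tau^{1/2-\beta}$. Integration gives $\alpha u(0,t)=o(\tau^{-1/(p-1)})$, so $\alpha=0$. If $\nu\ne0$, evaluation at $x=\sqrt\tau\,\nu/|\nu|$ gives $\sqrt\tau/s\le C\tau$, which is false for small $\tau$. Hence $\nu=0$.

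**The derivative in $v_0$ is surjective.** Let $\Sigma(t,t')$ be the evolution operator of $w_t=\Delta w+DF(u)w$ on $[-T,-\tau_0]$, where the potential is bounded.

We use backward uniqueness [LM]: an $L^2$ solution of a heat system with bounded matrix potential that vanishes at the final time vanishes identically. Applied to the adjoint system, it shows that $\Sigma(t,-T)(L^2\cap L^\infty)$ is dense in $L^2$.

For $t<-\tau_0$, the operator $\Sigma(-\tau_0,t):L^2\to C_b^1$ is bounded. Also, $\Sigma(-\tau_0,t)w\to w$ in $C^1_b$ as $t\uparrow-\tau_0$, for every Schwartz function $w$. Hence the closure of $\Sigma(-\tau_0,-T)L^\infty$ in $C_b^1$ contains all Schwartz functions. In particular it contains $(U^pEK)(-\tau_0)$ for $\deg K\le1$. By Lemma 6(3), the range of $D_{v_0}\Gamma$ is dense in $\mathbb R^{2n+2}$, so it is the whole space.

**The manifold.** Split $\Gamma=(\Gamma_1,\Gamma_2)$ along the range of $D_{(x_1,T_1)}\Gamma$ and a complement. Both have dimension $n+1$. By the implicit function theorem, $\Gamma_1=0$ determines $(x_1,T_1)$ locally as a $C^1$ function of $v_0$.

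Substitution into $\Gamma_2$ gives a $C^1$ map into $\mathbb R^{n+1}$ whose derivative at $u_0$ is $D_{v_0}\Gamma_2$, which is surjective. Its zero set near $u_0$ is a $C^1$ submanifold $\mathcal M\subset\mathcal G$ of codimension $n+1$. This proves part 1.

**The countable decomposition.** For positive integers $M,k,j$ with $\tau_0=1/k\le\tau_M$, let $\mathcal G_{M,k,j}$ be the set of data in $\mathcal G$ for which
$$2\tau_0\le T\le j,\qquad|x_0|\le j,\qquad\sup_{0\le t\le T-\tau_0}\|u(t)\|_\infty\le j,\qquad\|\phi\|_X<M.$$
By (24), these sets cover $\mathcal G$.

The map $u_0\mapsto(x_0,T)$ is continuous on each of them. To see this, let $u_0^i\to u_0$ in $\mathcal G_{M,k,j}$, and pass to a subsequence along which $(x_i,T_i)\to(x',T')$. Continuous dependence on the data gives $T'\ge T$ and $u^i\to u$ for $t<T$. The defining bounds give, uniformly in $i$,
$$|u^i(x,t)|\le C+C(T_i-t+|x-x_i|^2)^{-C}.$$
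Since $|u(x_0,t)|\to\infty$ as $t\to T$, passing to the limit forces $(x',T')=(x_0,T)$.

By Lemma 6(2), $\Gamma$ vanishes at every nearby element of $\mathcal G_{M,k,j}$, taken with its own blowup point and time. By the continuity just proved, $\mathcal G_{M,k,j}\subset\mathcal M$ near $u_0$. This proves part 2.

Each $\mathcal G_{M,k,j}$ is therefore nowhere dense, so $\mathcal G$ is meagre. By Baire's theorem it has empty interior. $\square$

## References

[B] L. Bers, Local behavior of solutions of general linear elliptic equations, *Comm. Pure Appl. Math.* 8 (1955).

[BK] J. Bricmont, A. Kupiainen, Universality in blow-up for nonlinear heat equations, *Nonlinearity* 7 (1994).

[BT] C. Bardos, L. Tartar, Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines, *Arch. Rational Mech. Anal.* 50 (1973).

[CS] L. D. Chabi, P. Souplet, Refined behavior and structural universality of the blow-up profile for the semilinear heat equation with non scale invariant nonlinearity, arXiv:2404.11863.

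[D1] G. K. Duong, Profile for the imaginary part of a blowup solution for a complex-valued semilinear heat equation, arXiv:1712.07183.

[D2] G. K. Duong, A blowup solution of a complex semi-linear heat equation with an irrational power, arXiv:1804.00560.

[FZ] C. Fermanian Kammerer, H. Zaag, Boundedness up to blow-up of the difference between two solutions to a semilinear heat equation, *Nonlinearity* 13 (2000).

[GK] Y. Giga, R. V. Kohn, Nondegeneracy of blowup for semilinear heat equations, *Comm. Pure Appl. Math.* 42 (1989).

[H1] J. Harada, Blowup profile for a complex valued semilinear heat equation, *J. Funct. Anal.* 270 (2016).

[H2] J. Harada, Nonsimultaneous blowup for a complex valued semilinear heat equation, *J. Differential Equations* 263 (2017).

[LM] J.-L. Lions, B. Malgrange, Sur l'unicité rétrograde dans les problèmes mixtes paraboliques, *Math. Scand.* 8 (1960).

[MZ] F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, *Duke Math. J.* 86 (1997).

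[NgZ] V. T. Nguyen, H. Zaag, Finite degrees of freedom for the refined blow-up profile of the semilinear heat equation, arXiv:1509.03520.

[NoZ] N. Nouaili, H. Zaag, Profile for a simultaneously blowing up solution to a complex valued semilinear heat equation, arXiv:1306.4435.

[S] P. Souplet, A simplified approach to the refined blowup behavior for the nonlinear heat equation, *SIAM J. Math. Anal.* 51 (2019).
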